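\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ON}{\mathbf{ON}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\tp}{top}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\PPP}{\mathcal{P}}
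\newcommand{\res}{{\upharpoonright}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\Qp}[1]{\llbracket #1 \rrbracket}
\newcommand{\ap}[1]{\langle #1 \rangle}

\title{\textsc{Generic Embeddings\\and Ideal Extenders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which generic large cardinal properties can be witnessed by a system of filters in the ground model. In $\ZFC$, ideal extenders witness generic measurability, tallness, and Claverie's generic strongness. Given a proper class of measurable cardinals they witness every local property. Closure behaves differently: consistently, a cardinal is measurable in a distributive extension, yet no system of filters with that critical point has an ultrapower closed under $\omega$-sequences.
\end{abstract}

\tableofcontents

\section{Introduction}

A generic large cardinal axiom asserts that some forcing extension $V[G]$ contains an elementary embedding $j:V\to M$ with a given critical point and a rich target model (see \cite{Fo}). Classical embeddings are coded by measures and extenders, and one would like generic ones to be coded in the same way by combinatorial objects of $V$. Single ideals do not suffice. A Woodin cardinal makes $\omega_1$ generically measurable, but need not yield a precipitous ideal on $\omega_1$ \cite{SV}.

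Audrito and Steila \cite{AS} introduced $\CCC$-systems of filters, which include normal towers and the ideal extenders of Claverie \cite{Cl}. They showed that tallness, strongness and, under a chain condition, closure of a generic embedding are captured by a system of ultrafilters \emph{in $V[G]$}. Under directedness assumptions they also characterized the systems of filters \emph{in $V$} whose generic ultrapowers are strong or closed. They asked whether such a system exists in $V$ whenever the generic embedding does, that is, whether a property that holds \emph{generically} must hold \emph{ideally}, and whether ideal extenders are enough \cite[Questions 4.3 and 4.4]{AS}.

Cox \cite{Cox} showed that the general answer is negative, using the property of not being eventually continuous. No ultrapower by a set-sized system has this property, whether the system lies in $V$ or in $V[G]$. His example therefore leaves the question open for the properties that motivated it: measurability, tallness, strongness and closure.

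In this paper we treat these properties. We first strengthen the approximation theorems of \cite{AS}, by removing the chain condition (Proposition \ref{prop:closure}) and by moving the approximating system into $V$.
\begin{itemize}
\item In $\ZFC$, ideal extenders witness generic measurability, tallness, $x\in M$ for a set of ordinals $x\in V$, and $j[\gamma]\in M$ (Theorem \ref{thm:gdelta}).
\item If there is a proper class of measurable cardinals, every generic embedding agrees up to any given rank with the embedding of an ideal extender \emph{having the same generic extension} (Theorem \ref{thm:meas}). This covers strongness and superstrongness computed in $V[G]$.
\item For Claverie's short ideal extenders the only obstruction to capturing strong embeddings with large $j(\kappa)$ is $2^{<\kappa}>\kappa$ (Corollary \ref{cor:claverie}).
\end{itemize}
The second part shows that these results have a limit. From one measurable cardinal we build a model in which $\kappa$ is generically closed under $\kappa$-sequences, while no system of filters at all gives closure under $\omega$-sequences. In the same model $\kappa$ is generically $(\kappa+1)$-strong, while no ideal extender or tower gives $(\omega+2)$-strongness (Theorem \ref{thm:main}). This contrasts with the work of Foreman, Magidor and Zeman \cite{FMZ}, who obtain precipitous ideals with closed dense subsets from winning strategies in filter games.

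Several ingredients come from earlier work. Partially well-founded ultrapowers derived from generic embeddings were studied by Ferber and Gitik \cite{FG}. Generic iterations, and coding along them with stationary sets, come from Woodin \cite{Wo}. Restoring measurability by adding a branch is due to Kunen \cite{Ku78}, and fusion with nonstationary supports to Friedman and Magidor \cite{FM}. We also force a form of strong club guessing, for which see \cite{FK}.

The rest of this section fixes terminology. Section \ref{sec:positive} contains the positive results, Section \ref{sec:negative} the counterexample, and Section \ref{sec:open} the cases we could not settle.

\subsection{Notation}

The letter $\BB$ denotes a complete boolean algebra. A \emph{generic embedding} is an elementary $j:V\to M$, with $M$ transitive, that is definable in a set-generic extension $V[G]$. If its critical point is $\kappa$, it is \emph{$\gamma$-tall} when $j(\kappa)\geq\gamma$, \emph{$\gamma$-strong} when $V_\gamma^{V[G]}\subseteq M$, and \emph{${<}\gamma$-closed} when ${}^{<\gamma}M\cap V[G]\subseteq M$. When we force with a tree, higher nodes are stronger. Our reference for large cardinals is \cite{Ka}.

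\subsection{Systems of filters}

Let $\CCC$ be a set closed under subsets and finite unions, with $\bigcup\CCC$ transitive. For $a\in\CCC$, let $O_a$ be the set of restrictions to $a$ of the collapsing maps of extensional subsets of the transitive closure of $a$. A \emph{$\CCC$-system of filters} $\SS$ is a compatible, fine and normal family of filters on the sets $O_a$. Its positive sets form a forcing, which adds an ultrapower embedding, and $\SS$ is \emph{precipitous} if this ultrapower is forced to be well-founded. A cardinal $\kappa$ has a property \emph{generically} if some generic embedding with critical point $\kappa$ has it, and \emph{ideally} if the embedding can be taken to be the generic ultrapower by a system of filters.

We call $\SS$ an \emph{ideal extender}, an \emph{ideal $\gamma$-extender} or an \emph{ideal tower} if $\CCC$ is $[\lambda]^{<\omega}$, $[\lambda]^{<\gamma}$ or $V_\lambda$ respectively. An ideal extender is \emph{short} if it forces $\lambda\le j(\kappa)$. We use only the following facts from \cite[Section 2]{AS}.
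\begin{enumerate}
\item[(F1)] Let $H$ be generic for $\SS$, with ultrapower $j:V\to M$. \L o\'s's theorem holds, and the elements of $M$ are the sets $j(u)((j\res a)^{-1})$ with $u\in V$ and $a\in\CCC$. For $A\subseteq O_a$, we have $A\in H$ iff $(j\res a)^{-1}\in j(A)$.
\item[(F2)] Given a $\BB$-name for a generic embedding $j$, call $A\subseteq O_a$ null if $\Qp{(j\res a)^{-1}\in j(A)}=0$, for $a\in[\lambda]^{<\omega}$. This defines the \emph{derived ideal extender} of length $\lambda$. Its forcing is the subalgebra of $\BB$ consisting of these boolean values. If this subalgebra is dense, the generic extender is the extender derived from $j$, whose ultrapower embeds into $M$ with critical point at least $\lambda$.
\end{enumerate}
For extenders we identify $(j\res a)^{-1}$ with $a$.

\section{Deriving large cardinal properties from ideal extenders}\label{sec:positive}

We begin with extenders in $V[G]$, for which closure needs no assumption on the forcing.

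\begin{proposition}\label{prop:closure}
Let $j:V\to M\subseteq V[G]$ be ${<}\gamma$-closed. Then so is the ultrapower by the extender of length $\lambda$ derived from $j$, for arbitrarily large $\lambda$.
\end{proposition}
\begin{proof}
Let $\delta$ be an infinite cardinal above $\gamma$ and the size of the forcing. Let $\eta^\delta=\eta$ and $\lambda=j(\eta)$. The ultrapower is the collapse of $X=\{j(f)(\alpha): f\in V,\ \alpha<\lambda\}$. Take a sequence $\ap{j(f_\xi)(\alpha_\xi):\xi<\beta}\in V[G]$ with $\beta<\gamma$. There is $F=\ap{F_\zeta:\zeta<\delta}\in V$ such that each $f_\xi$ is some $F_{\zeta_\xi}$. The sequence $\ap{(j(\zeta_\xi),\alpha_\xi):\xi<\beta}$ is in $M$, hence in $j({}^{\le\delta}(\delta\times\eta))$, and this set is contained in $X$ because $\eta^\delta=\eta$. The original sequence is definable from this one and $j(F)$, so it is in $X$.
\end{proof}

The derived $\gamma$-extender of length $\lambda$ has the same ultrapower, which answers \cite[Question 4.2]{AS}.

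\subsection{Measurability, tallness and sets of the ground model}

\begin{definition}
A \emph{basic statement} about $j$ has the form $a\in j(A)$, where $a$ is a finite set of ordinals and $A\in V$. A property is \emph{$G_\delta$} if it is a conjunction of disjunctions of basic statements, the whole array being a set in $V$.
\end{definition}

Any statement $M\models\varphi(j(x),\vec\alpha)$, with $x\in V$ and $\vec\alpha$ ordinals, is equivalent to a basic one.

\begin{theorem}\label{thm:gdelta}
Suppose $\BB$ forces that $j$ is a generic embedding with critical point $\kappa$ and with a $G_\delta$ property $P$. Then for arbitrarily large $\lambda$ the derived ideal extender of length $\lambda$ is precipitous, and its embedding has critical point $\kappa$ and property $P$.
\end{theorem}
\begin{proof}
Let $\delta=|\BB|+\omega$. The ordinals $\lambda$ for which $j[\lambda]\subseteq\lambda$ is forced form a club class. Choose in it a cardinal $\lambda$ of cofinality greater than $\delta$, above $\kappa$ and all the finite sets $a$ occurring in $P$. Let $H$ be generic for the derived ideal extender, with embedding $j_H$.

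Suppose $\BB$ forces the disjunction of a set of basic statements with parameters $a\subseteq\lambda$. Their boolean values are predense in $\BB$, hence in the subalgebra of (F2). So one of them is in $H$, and that statement is true of $j_H$. This gives the critical point and $P$.

Suppose that functions $u_n:O_{a_n}\to\ON$ represent a descending sequence. The forcing has size at most $\delta$, so the $u_n$ belong to a family of size $\delta$ in $V$ of such functions. Each $O_a$ has size less than $\lambda$, so the union of the ranges of this family has order type $\rho<\lambda$. After composing with the collapse of this union, we may assume that every $u_n$ maps into $\rho$. Now $\BB$ forces that $j(u_n)(a_n)=\alpha$ for some $\alpha<\lambda$. By the previous paragraph $u_n$ represents the same element as the projection to some coordinate $\alpha_n<\lambda$. The ordinals $\alpha_n$ are then descending, a contradiction.
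\end{proof}

\begin{corollary}\label{cor:gdelta}
Let $P$ be a finite conjunction of properties of the following forms: $j^n(\kappa)=\gamma$; $j$ is $\gamma$-tall; $x\in M$, for a set of ordinals $x\in V$; $j[\gamma]\in M$. Then $\kappa$ has $P$ generically iff it has $P$ ideally, and an ideal extender can serve as the witness.
\end{corollary}
\begin{proof}
Every element of $M$ has the form $j(f)(\alpha)$. Restrict $\BB$ to a condition deciding such representations of $x$ and $j[\gamma]$, and deciding the relevant values of $j$. The equation $x=j(f)(\alpha)$ is a conjunction of basic statements. If $j(\gamma)=\rho$, the equation $j[\gamma]=j(f)(\alpha)$ says that $j(f)(\alpha)\subseteq\rho$, that it contains each $j(\xi)$ with $\xi<\gamma$, and that each $\eta<\rho$ is outside it or equals one of these $j(\xi)$. This is $G_\delta$.
\end{proof}

In particular, generic measurability, generic strongness and generic supercompactness as defined in \cite{Cl,CC} are all witnessed by ideal extenders.

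\subsection{Strongness}

Strongness computed in $V[G]$ depends on the extension, which the previous proof may change. To keep the extension fixed we code $G$ into an iteration.

Let $\dot\EEE$ be a $\BB$-name for an extender with well-founded ultrapower. An \emph{iteration} by $\dot\EEE$ starts with $M_0=V$ and takes direct limits at limit stages. The model $M_{\alpha+1}$ is the ultrapower of $M_\alpha$ by the value of $j_{0\alpha}(\dot\EEE)$ under an $M_\alpha$-generic filter. The next lemma is the usual argument of Gaifman and Woodin (compare \cite[Lemma 3.10]{Wo}).

\begin{lemma}\label{lem:iter}
Every iteration lying in an outer model with the same ordinals has well-founded models.
\end{lemma}
\begin{proof}
Successor steps preserve well-foundedness by elementarity. Let $\Phi(\gamma,\eta)$ say that some forcing adds an iteration of limit length $\gamma$ whose earlier models are well-founded and in which $j_{0\gamma}(\eta)$ is ill-founded. If an outer model contains such an iteration, then $\Phi(\gamma,\eta)$ holds. Indeed, only the action on a large enough $V_\rho$ matters, and once $V_\rho$ and $\gamma$ are collapsed the existence statement is $\Sigma^1_2$.

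Let $(\gamma,\eta)$ be lexicographically least satisfying $\Phi$, and take a witness. For some $\alpha<\gamma$ and $\eta'<j_{0\alpha}(\eta)$, the ordinal $j_{\alpha\gamma}(\eta')$ is ill-founded. By the first paragraph $M_\alpha\models\Phi(\gamma',\eta')$ for some $\gamma'\le\gamma$. This contradicts the minimality of $j_{0\alpha}(\gamma,\eta)$ in $M_\alpha$.
\end{proof}

\begin{theorem}\label{thm:meas}
Assume there is a proper class of measurable cardinals. Suppose $\BB$ forces that $j$ is a generic embedding, and let $\alpha$ be an ordinal. Then there is a precipitous ideal extender whose forcing is dense in $\BB$ and whose embedding agrees with $j$ on $V_\alpha$.
\end{theorem}
\begin{proof}
Choose $\ell$ forced to exceed $j(|V_\alpha|)$. The extender of length $\ell$ derived from $j$ agrees with $j$ on $V_\alpha$, so we may assume that $j:V\to M$ is its ultrapower. Choose distinct measurable cardinals $\lambda_p>\ell+|\BB|$, with normal measures $U_p$, for the nonzero $p\in\BB$. Each $\lambda_p$ is inaccessible in $V[G]$ and is fixed by $j$.

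In $V[G]$, iterate $M$ by using the image of $j(U_p)$ once for each $p\in G$, in increasing order of $\lambda_p$. Let $i$ be the iteration map. Its target is well-founded by Lemma \ref{lem:iter}, applied in $M$ to an atomic algebra that selects a measure from $j(\ap{U_p})$. Each $\lambda_p$ is fixed by the part of the iteration that uses smaller measurables. Hence
\[
\Qp{(i\circ j)(\lambda_p)>\lambda_p}=p .
\]
By (F2), any ideal extender derived from $i\circ j$ of length above all the $\lambda_p$ is as required.
\end{proof}

Agreement on $V_{\gamma+1}$ gives the same value of $j(V_\gamma)=V^M_{j(\gamma)}$. So, under this hypothesis, generically and ideally coincide for $\gamma$-strongness, for superstrongness, and for every property that depends only on the extension and on a set-sized restriction of $j$.

\subsection{Short ideal extenders}

\begin{theorem}\label{thm:short}
Let $\dot\EEE$ be a $\BB$-name for a short extender with critical point $\kappa$, length $\ell$ and well-founded ultrapower. Suppose that $\dot\EEE$ is not decided by the trivial condition. Then for every sufficiently large cardinal $\delta$ there is a precipitous short ideal extender of length $\delta^+$ whose forcing is equivalent to $\Coll(\omega,\delta)$ and whose embedding is the map $j_{0\delta^+}$ of an iteration by $\dot\EEE$.
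\end{theorem}
\begin{proof}
Fix $a\in[\ell]^{<\omega}$, $X\subseteq[\kappa]^{|a|}$ and nonzero $b_0,b_1\in\BB$ such that $b_1\Vdash a\in j(X)$ and $b_0\Vdash a\notin j(X)$. Fix $V_\rho$ containing $\PPP(\BB)$, $\dot\EEE$ and $\ell$. Let $\delta\ge|V_\rho|^\kappa$ and $\lambda=\delta^+$, and choose disjoint stationary sets $S_p\subseteq\lambda$ for $p\in\Coll(\omega,\delta)$.

Let $g$ be generic for $\Coll(\omega,\delta)$. In $V[g]$, where $\lambda=\omega_1$, we build an iteration of length $\lambda$ with critical points $\kappa_\alpha$. At a stage $\alpha\in S_p$ we use a generic filter containing $j_{0\alpha}(b_1)$ if $p\in g$, and containing $j_{0\alpha}(b_0)$ otherwise.

By induction, each element of $M_\alpha$ is $j_{0\alpha}(f)(b)$ for some $f\in V$ defined on $[\kappa]^{|b|}$ and some finite $b\subseteq\kappa_\alpha$. So if $\kappa_\alpha$ is countable then so are $j_{0\alpha}(V_\rho)$ and $\kappa_{\alpha+1}$. Hence the required generic filters exist and $j_{0\lambda}(\kappa)=\lambda$. Moreover $M_\lambda$ is the ultrapower by the extender of length $\lambda$ derived from $j_{0\lambda}$, and it is well-founded by Lemma \ref{lem:iter}. Since $j_{0\alpha}(a)\subseteq\kappa_{\alpha+1}$, for $\alpha\in S_p$ we have
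\[
j_{0\alpha}(a)\in j_{0\lambda}(X)\iff p\in g .
\]

Fix a name for this iteration and a condition $p_0$ deciding $j_{0\lambda}(a)$. For $\beta\in a$, the sets $j_{\alpha\lambda}[j_{0\alpha}(\beta)]$ form a continuous chain of countable sets with union $j_{0\lambda}(\beta)$. This ordinal has size at most $\lambda$ in $V$, so on a club the chain agrees with a chain fixed in $V$. Take order types and use the $\lambda$-cc. We get a club $C\in V$ and a sequence $\ap{a_\alpha:\alpha\in C}\in V$ such that $p_0\Vdash j_{0\alpha}(a)=a_\alpha$ for all $\alpha\in C$. For $p\le p_0$ and $\alpha\in C\cap S_p$, it follows that $p=p_0\wedge\Qp{a_\alpha\in j_{0\lambda}(X)}$. Now apply (F2) below $p_0$.
\end{proof}

Claverie calls $\kappa$ \emph{ideally strong} if every set of ordinals is forced into the ultrapower by some precipitous short ideal extender with critical point $\kappa$.

\begin{corollary}\label{cor:claverie}
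A cardinal $\kappa$ is ideally strong in this sense iff $2^{<\kappa}=\kappa$ and, for every $\gamma$ and $x\subseteq\gamma$, there is a generic embedding $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\gamma$ and $x\in M$.
\end{corollary}
\begin{proof}
Assume the right-hand side, and let $f$ enumerate the bounded subsets of $\kappa$ in length $\kappa$. Then $x=j(f)(\alpha)$ for some $\alpha<j(\kappa)$. So $x$ belongs to the ultrapower by the derived extender of length $j(\kappa)$, and we may assume that this length is decided. If the extender is decided too, it lies in $V$ and we are done. Otherwise apply Theorem \ref{thm:short}; the later steps of the iteration fix $x$.

Conversely, let $\kappa$ be ideally strong. By \cite[Lemma 1]{CC}, for each $\lambda$ there is a short generic ultrapower with $j(\kappa)>\lambda$ and $H_\lambda^V\subseteq M$. Given $\alpha<\kappa$ and $\lambda$ large, $\PPP^V(\alpha)$ is an element of $M$ of size less than $j(\kappa)$. So it equals $j(f)(a)$ for some $f$ on $[\kappa]^{|a|}$ whose values have size less than $\kappa$. Each $y\in\PPP^V(\alpha)$ is fixed by $j$, and therefore belongs to a value of $f$. Hence $2^{|\alpha|}\le\kappa$.
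\end{proof}

For example, if $\mathsf{CH}$ fails and there is a proper class of Woodin cardinals, then $\omega_1$ is generically strong by \cite{La}. This is witnessed by ideal extenders, but not by short ones.

\section{Distinction between generic and ideal properties}\label{sec:negative}

\begin{theorem}\label{thm:main}
It is consistent, relative to a measurable cardinal, that there is an inaccessible cardinal $\kappa$ with the following properties.
\begin{enumerate}
\item $\kappa$ is measurable in a forcing extension with no new $\kappa$-sequences of ordinals. In particular, $\kappa$ is generically ${<}\kappa^+$-closed and generically $(\kappa+1)$-strong.
\item No generic ultrapower by a system of filters has critical point $\kappa$ and is closed under $\omega$-sequences.
\item Let $j$ be a well-founded generic ultrapower with critical point $\kappa$, given by an ideal extender, an ideal $\gamma$-extender or an ideal tower. Then $(\kappa^+)^V$ has cofinality $\omega$ in the corresponding extension, and $j$ is not $(\omega+2)$-strong.
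\end{enumerate}
\end{theorem}

We force over $V_0=L[U]$, where $U$ is a normal measure on $\kappa$. Let $\mu=\kappa^+$ and let $I$ be the set of inaccessible cardinals $\le\kappa$.

The forcing adds a tree $T$ of height $\mu$ through which every generic embedding provides a thread. As long as $\cof(\mu)>\omega$, the embedding is determined by this thread and the value of $j(\kappa)$. The forcing also adds $\mu^+$ sets that every such thread must eventually follow, and this prevents a forcing of density $\mu$ from adding one. We then show that the systems in (2) and (3) would have density $\mu$.

\subsection{Closed trees}

\begin{definition}
A \emph{closed tree} of height $\gamma$ is a tree order $\prec$ on $\gamma\times2$ with the following properties, where the \emph{level} $|v|$ of a node is its first coordinate: $v\prec w$ implies $|v|<|w|$, and $\{|v|:v\prec w\}$ is closed in $|w|$. If the height is $\gamma+1$, we call $(\gamma,0)$ the \emph{top} and $(\gamma,1)$ the \emph{second top}. If the height is a limit, a \emph{thread} is a downward closed chain with unbounded levels.
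\end{definition}

A chain may skip levels, and the levels of a thread form a club.

Consider an end-extending sequence, of limit length, of closed trees of successor height. If it is eventually constant, its \emph{limit} is the eventual value. Otherwise its limit is the union with one new level. If the tops of the terms eventually form a chain, the new top is placed on that chain; if not, it has no predecessors. The second top is treated likewise. The limit is a closed tree.

For $\nu\in I$ and $z\in H_{\nu^+}$, fix a continuous chain $\ap{X_\alpha:\alpha<\nu}$ of elementary submodels of $H_{\nu^+}$ of size less than $\nu$, with $z\in X_0$ and $\alpha\subseteq X_\alpha$. Let $z\dn\alpha$ be the image of $z$ under the collapse of $X_\alpha$. Any two chains give the same values on a club, and the following facts are standard.
\begin{enumerate}
\item[(R1)] On a club, $\dn$ commutes with absolute relations and operations, such as the limit above. A sequence $\ap{z_\beta:\beta<\delta}$ with $\delta\le\nu$ reflects to $\ap{z_\beta\dn\alpha:\beta<\min(\delta,\alpha)}$.
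\item[(R2)] For all inaccessible $\alpha$ in a club, $(z\dn\alpha)\dn\beta=z\dn\beta$ for club many $\beta<\alpha$.
\item[(R3)] If $k$ is elementary with critical point $\nu$, then $k(\alpha\mapsto z\dn\alpha)(\nu)=z$.
\end{enumerate}

\begin{definition}
A condition in $\PP$ is a pair $p=(t,m)$ such that:
\begin{enumerate}
\item for $\nu\in I$, $t(\nu)$ is a closed tree of successor height less than $\nu^+$;
\item \emph{(Coherence)} for $\nu\in I$ there is a club $C\subseteq\nu$ with $t(\alpha)=t(\nu)\dn\alpha$ for all $\alpha\in C\cap I$;
\item $\dom(m)\subseteq I\cap\kappa$ is nonstationary in every $\nu\in I$, and $m(\nu)$ is a node of $t(\nu)$.
\end{enumerate}
We say that $\nu\in\dom(m)$ is \emph{marked}, with \emph{mark} $m(\nu)$. A stronger condition end-extends the trees, may mark more coordinates, and moves marks upwards in the tree order. A condition is \emph{flat} if every mark is a top.
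\end{definition}

For $\rho<\kappa$ we have $\PP\cong\PP_{\le\rho}\times\PP_{>\rho}$, by splitting the coordinates at $\rho$. The size of $\PP_{\le\rho}$ is less than the least inaccessible above $\rho$, and $|\PP|=\mu$.

\begin{lemma}\label{lem:ext}
Let $p=(t,m)\in\PP$.
\begin{enumerate}
\item Let $\rho<\nu\in I$, and let $s$ be an end-extension of $t(\nu)$ of successor height less than $\nu^+$. There is $(t',m)\le p$ with $t'(\nu)=s$ that otherwise differs from $p$ only at unmarked coordinates in $(\rho,\nu)$.
\item There is a flat extension of $p$ with the same tree at $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a club $C\subseteq\nu$ above $\rho$ with no marked points, such that (R2) holds for $s$ on $C$ and $s\dn\alpha$ end-extends $t(\alpha)$ for $\alpha\in C\cap I$. Put $t'(\alpha)=s\dn\alpha$ at the inaccessible limit points $\alpha$ of $C$. Coherence holds at these points by (R2). Below any other $\alpha\in I\setminus\{\nu\}$ only boundedly many coordinates have changed.

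(2) We show by induction on $\lambda\le\kappa$ that any condition can be made flat on any interval $(\rho,\lambda]$. Only coordinates in that interval will change, no new coordinate will be marked, and $\lambda$ itself will change only if it is marked. If $\lambda$ is marked, use (1) to add a level whose top lies above the mark, and move the mark there. If $\lambda$ is a limit ordinal, choose a club $C\subseteq\lambda$ above $\rho$ with no marked points; when $\lambda\notin I$ we can take it disjoint from $I$. Apply the induction hypothesis to each of the intervals into which $C$ divides $(\rho,\lambda)$. The coordinates in $C$ do not change, so coherence persists at the limit points of $C$ and at $\lambda$.
\end{proof}

Thus $\PP$ adds a closed tree of height $\nu^+$ for every $\nu\in I$, and a thread through it for every $\nu\in I\cap\kappa$. We write $T$ for the generic tree at $\kappa$.

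\subsection{The main forcing}

By recursion we define posets $\QQ_\xi$ and $\QQ^+_\xi$ for $\xi\le\mu^+$, and $\QQ_\xi$-names $\dot O_\xi$ for upward closed subsets of $T$ for $\xi<\mu^+$.

A condition will be a pair $q=(p^q,d^q)$ with $p^q\in\PP$. We write $T^q$ for its tree at $\kappa$, $\gamma^q$ for the last level of $T^q$, and $\tp(q)=(\gamma^q,0)$. We let $q\res\eta=(p^q,d^q\res\eta)$. The condition $q_{>\rho}$ is obtained from $q$ by making the coordinates $\le\rho$ of $p^q$ trivial.

\begin{definition}\label{def:Q}
A pair $q$ is in $\QQ_\xi$ if $\dom(d^q)\in[\xi]^{\le\kappa}$ and each $d^q(\eta)$ is a pair $(E^q_\eta,S^q_\eta)$ of subsets of $\gamma^q+1$ such that $E^q_\eta$ is closed and:
\begin{enumerate}
\item[(a)] if $\alpha$ is a limit point of $E^q_\eta$, then $(\alpha,1)$ has no predecessors, and $\{|v|:v\prec(\alpha,0)\}\setminus S^q_\eta$ is bounded in $\alpha$;
\item[(b)] for every $\rho<\kappa$, $(q\res\eta)_{>\rho}\Vdash_{\QQ_\eta}E^q_\eta\times\{0\}\subseteq\dot O_\eta$.
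\end{enumerate}
A stronger condition extends $p^q$, may enlarge $\dom(d^q)$, and end-extends each $E^q_\eta$ and $S^q_\eta$.

The poset $\QQ^+_\xi$ consists of the $q\in\QQ_\xi$ such that $p^q$ is flat and the second top of $T^q$ has no predecessors. Let $e(q)=\{\eta:\gamma^q\in E^q_\eta\}$, and call $q$ \emph{full} if $e(q)=\dom(d^q)$. We put $r\le^+q$ if $r\le q$, $\tp(q)\preceq\tp(r)$, $e(q)\subseteq e(r)$, and
\[
\{|v|:\tp(q)\prec v\preceq\tp(r)\}\subseteq S^r_\eta\quad\text{for all }\eta\in e(q).
\]

A $\QQ_\xi$-name $\dot O$ for an upward closed subset of $T$ is \emph{admissible} if every condition of $\QQ^+_\xi$ has a $\le^+$-extension $r$ with $r\Vdash_{\QQ_\xi}\tp(r)\in\dot O$. Fix an enumeration of $H_{\mu^+}$ in length $\mu^+$ in which every element appears cofinally often. Let $\dot O_\xi$ be the $\xi$-th element if that is an admissible $\QQ_\xi$-name, and the name for $T$ otherwise. Finally, $\QQ=\QQ_{\mu^+}$ and $\QQ^+=\QQ^+_{\mu^+}$.
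\end{definition}

The following remarks are immediate from the definition.
\begin{itemize}
\item Each $\QQ_\eta$ is a complete suborder of $\QQ_\xi$ for $\eta<\xi$, and $q\res\eta$ is a reduction of $q$. In particular $\PP=\QQ_0$ is a complete suborder.
\item By (b), the coordinates $\le\rho$ can be changed freely. So $\QQ_\xi\cong\PP_{\le\rho}\times(\QQ_\xi)_{>\rho}$, and likewise for $\QQ^+_\xi$ with flat lower parts. We write $u\cat q_{>\rho}$ for the condition with lower part $u$.
\item Two conditions with the same $\PP$-part that agree on the common part of their domains are compatible. By a $\Delta$-system argument, $\QQ$ is $\mu^+$-cc.
\item Consequently every admissible $\QQ$-name is equivalent to a $\QQ_\eta$-name in $H_{\mu^+}$ for all large $\eta$. This name is admissible for $\QQ_\eta$, by restriction, so it occurs as some $\dot O_\eta$.
\end{itemize}
If $q\in\QQ^+_\xi$ and $p'\le p^q$, the \emph{filling} of $q$ by $p'$ is the condition obtained by replacing $p^q$ with $p'$ and adding all new levels to $S_\eta$ for every $\eta\in e(q)$.

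\begin{lemma}\label{lem:jump}
Let $q\in\QQ^+_\xi$, let $r\le q$ in $\QQ_\xi$, and let $v\succeq\tp(q)$ be a node of $T^r$. Suppose that $\{|w|:\tp(q)\prec w\preceq v\}\subseteq S^r_\eta$ for all $\eta\in e(q)$. Then there is $r'\le r$ with $r'\le^+q$ and $v\prec\tp(r')$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:ext}, add to $T^r$ a level whose top is an immediate successor of $v$ and whose second top has no predecessors, and then flatten. Add the new level to $E_\eta$ and $S_\eta$ for $\eta\in e(q)$. No new limit points appear, and (b) holds because $\dot O_\eta$ is upward closed.
\end{proof}

Taking $v=\tp(q)$, we see that $\QQ^+_\xi$ is dense in $\QQ_\xi$ and that the identity is a projection from $\QQ^+_\xi$ to $\QQ_\xi$. If $D$ is dense open in $\QQ_\xi$, then $D\cap\QQ^+_\xi$ is dense open in $\QQ^+_\xi$.

The \emph{limit} of a $\le^+$-decreasing sequence $\ap{q_\alpha:\alpha<\delta}$ is formed as follows. At each $\nu\in I$ take the limit of the trees, and mark its top if $\nu$ is marked in some $q_\alpha$. At each $\eta$ take the unions of the sets $E_\eta$ and of the sets $S_\eta$, and add the last level to both if $\eta$ belongs to some $e(q_\alpha)$.

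\begin{lemma}[Fusion]\label{lem:fusion}
Let $\ap{q_\alpha:\alpha<\delta}$ be $\le^+$-decreasing in $\QQ^+_\xi$, where $\delta\le\kappa$ is a limit ordinal. Suppose that:
\begin{enumerate}
\item $q_{\alpha+1}$ agrees with $q_\alpha$ on the coordinates $\le\alpha$ of $\PP$;
\item for limit $\alpha$, $q_\alpha$ is the limit of the earlier terms;
\item for each $\eta$, either $\eta$ belongs to some $e(q_\alpha)$ or $d^{q_\alpha}(\eta)$ is eventually constant.
\end{enumerate}
Then the limit of the sequence is a $\le^+$-lower bound in $\QQ^+_\xi$.
\end{lemma}
\begin{proof}
Each coordinate $\nu<\delta$ is constant from stage $\nu$ on. For $\nu\ge\delta$ the limit tree has height less than $\nu^+$. If $\nu$ is marked, the tops eventually form a chain by flatness, so the new mark lies above the old ones.

If $\nu>\delta$, the marked coordinates below $\nu$ form a union of $\delta$ nonstationary sets, and coherence at $\nu$ follows from (R1) by intersecting $\delta$ clubs. Suppose $\nu=\delta$. For $\beta\in I\cap\nu$, the $\beta$-th coordinate of the limit is that of $q_\beta$, which is the limit of the $\beta$-th coordinates of $\ap{q_\alpha:\alpha<\beta}$. So the marked set is a diagonal union of nonstationary sets, and coherence follows from (R1) by a diagonal intersection.

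At $\kappa$ the tops form a chain, and the second tops do not unless they are eventually constant. Together with the definition of $\le^+$, this gives (a) at the new level. Clause (b) follows by induction on $\eta$, since $\dot O_\eta$ is upward closed.
\end{proof}

Hypothesis (1) is automatic if all terms agree on the coordinates $\le\nu$ and $\delta$ is less than the least inaccessible above $\nu$.

\begin{lemma}[Reduction]\label{lem:red}
Let $\xi\le\mu^+$.
\begin{enumerate}
\item The full conditions are dense in $\QQ^+_\xi$.
\item For each $\nu<\kappa$, let $\DDD_\nu$ be a family of dense open subsets of $\QQ^+_\xi$, of size less than the least inaccessible above $\nu$. Then there are densely many full $q\in\QQ^+_\xi$ such that, for all $\nu<\kappa$ and $D\in\DDD_\nu$, the set $\{u\in\PP_{\le\nu}:u\cat q_{>\nu}\in D\}$ is dense in $\PP_{\le\nu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
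We first derive (2) from (1), by building a sequence $\ap{q_\nu:\nu\le\kappa}$ of full conditions as in Lemma \ref{lem:fusion}. To pass from $q_\nu$ to $q_{\nu+1}$, run through all pairs $(u,D)$ with $u\in\PP_{\le\nu}$ flat and $D\in\DDD_\nu$. If $r$ is the current condition, choose a full $r'\le^+u\cat r_{>\nu}$ in $D$, and replace $r$ by $r_{\le\nu}\cat r'_{>\nu}$. Take limits at limit steps. The condition $q_\kappa$ is as required.

We prove (1) by induction on $\xi$; the case $\xi=0$ is trivial. Let $q\in\QQ^+_\xi$. Given $\zeta<\xi$ and $r\le^+q\res\zeta$ in $\QQ^+_\zeta$, form $r\oplus q$ as follows. Append $d^q\res[\zeta,\xi)$ to $r$, and for $\eta\in e(q)\setminus\zeta$ add $\gamma^r$ to $E_\eta$ and all new levels to $S_\eta$. Then $r\oplus q\le^+q$.

Suppose $\xi=\zeta+1$. By admissibility, the set of $r$ forcing $\tp(r)\in\dot O_\zeta$ is dense open in $\QQ^+_\zeta$. Apply (2) for $\zeta$ with this set in every $\DDD_\nu$. We get a full $r\le^+q\res\zeta$ such that $r_{>\nu}\Vdash\tp(r)\in\dot O_\zeta$ for all $\nu<\kappa$. If $\zeta\in\dom(d^q)$, we may therefore add $\gamma^r$ to $E_\zeta$ in $r\oplus q$. The result is full.

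If $\cof(\xi)>\kappa$, then $q$ belongs to an earlier poset. Otherwise let $\ap{\zeta_\alpha:\alpha<\cof(\xi)}$ be increasing and cofinal in $\xi$. Starting from $q$, put $q_{\alpha+1}=r_\alpha\oplus q_\alpha$, where $r_\alpha\le^+q_\alpha\res\zeta_\alpha$ is full. By resetting its lower part we may assume that $r_\alpha$ agrees with $q_\alpha$ on the coordinates $\le\alpha$. Every $\eta$ whose value changes at this step belongs to $e(q_{\alpha+1})$, so Lemma \ref{lem:fusion} applies at all limit stages. The final limit is full.
\end{proof}

Let $G^+$ be generic for $\QQ^+$, let $G$ be the $\QQ$-generic filter it generates, and let $g=G\cap\PP$. Our model is
\[
V=V_0[G].
\]
Let $E_\eta$ and $S_\eta$ be the generic sets, and $O_\eta$ the value of $\dot O_\eta$. By Lemma \ref{lem:red}(1), each $E_\eta$ is a club in $\mu$.

\begin{corollary}\label{cor:dist}
\begin{enumerate}
\item Every $\kappa$-sequence of ordinals in $V_0[G^+]$ belongs to $V_0[g]$, and its range is covered by a set of size $\kappa$ in $V_0$. In particular $\mu$ remains regular.
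\item For infinite $\nu<\kappa$, every $\nu^+$-sequence of ordinals in $V$ belongs to $V_0[G_{\le\nu}]$. In particular $\QQ$ adds no $\omega$-sequences of ordinals.
\item In $V_0[g]$, any intersection of $\kappa$ dense open subsets of $T\times T$ is dense.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) and (2), apply Lemma \ref{lem:red}(2) to the sets of conditions deciding the entries of the sequence.

For (3), order the flat conditions of $\PP$ by requiring that both tops at $\kappa$ move upwards. Lemmas \ref{lem:fusion} and \ref{lem:red}(2) hold for this order with the same proofs, there being no $d$. Let $\dot D_\nu$, for $\nu<\kappa$, be $\PP$-names for dense open subsets of $T\times T$. By Lemma \ref{lem:ext}, the two tops can be placed above any given pair of nodes. Hence the conditions forcing their pair of tops into $\dot D_\nu$ are dense open in this order. Reduction gives a condition that does so for all $\nu$ at once, and we may start it above any given pair.
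\end{proof}

\begin{lemma}\label{lem:small}
If $\ap{X_\beta:\beta<\mu}\in V$ is a sequence of unbounded subsets of $\mu$, then there is $\eta$ such that $X_\beta\setminus S_\eta$ is unbounded for every $\beta$.
\end{lemma}
\begin{proof}
Choose $\eta$ such that the sequence has a $\QQ_\eta$-name. Let $q$ be a condition with $\eta\in\dom(d^q)$, and let $\beta,\gamma<\mu$. Choose $r\le q\res\eta$ forcing $\alpha\in\dot X_\beta$ for some $\alpha$ with $\max(\gamma,\gamma^q)<\alpha<\gamma^r$. Append $d^q\res[\eta,\mu^+)$ to $r$ and add $\gamma^r$ to $S_\eta$. This condition forces $\alpha\notin S_\eta$.
\end{proof}

\subsection{Generic embeddings of the model}

Let $M_\xi$, $i_{\xi\zeta}$ and $\kappa_\xi$ be the models, maps and critical points of the iteration of $V_0$ by $U$. Recall that $i_{0\xi}$ is continuous at $\mu$. Fix $\theta\geq1$ and write $i=i_{0\theta}$.

Let $\xi<\theta$ and $q\in\QQ$. By coherence and (R3), the tree of $i(q)$ at $\kappa_\xi$ is $i_{0\xi}(T^q)$. The coordinate $\kappa_\xi$ is unmarked in $i(q)$, and $i(q)_{\le\kappa_\xi}=i_{0\xi}(p^q)$. The poset $i(\PP)_{\le\kappa_\xi}$ is $i_{0\xi}(\PP)$ with a mark allowed at $\kappa_\xi$.

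For a node $v$ of $T^q$ and a finite $s\subseteq\theta$, let $q[v,s]\in i(\QQ)$ be $i(q)$ with the additional mark $i_{0\xi}(v)$ at $\kappa_\xi$ for each $\xi\in s$.

\begin{proposition}\label{prop:measurable}
$\kappa$ is measurable in $V_0[G^+]$. It is generically ${<}\kappa^+$-closed and generically $(\kappa+1)$-strong in $V$.
\end{proposition}
\begin{proof}
Take $\theta=1$. The conditions $q[\tp(q),\{0\}]$ with $q\in G^+$ generate a filter on $i(\QQ)$ containing $i[G]$. We show that it is $M_1$-generic.

Let $D=i(F)(\kappa)$ be dense open. By Lemma \ref{lem:red} there is $q\in G^+$ such that $D'=\{u\in i(\PP)_{\le\kappa}:u\cat i(q)_{>\kappa}\in D\}$ is dense. Given $r\le^+q$, choose an element of $D'$ consisting of some $p'\le p^r$ and a mark $v\succeq\tp(r)$ at $\kappa$. Lemma \ref{lem:jump}, applied to $v$ and the filling of $r$ by $p'$, gives $r'\le^+r$ with $r'[\tp(r'),\{0\}]\in D$. By density the filter meets $D$.

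So $i$ lifts to $V$ in $V_0[G^+]$, and we can derive a normal $V$-ultrafilter $W$ on $\kappa$. By Corollary \ref{cor:dist}(1), $V_0[G^+]$ has no new $\kappa$-sequences of elements of $V$. Hence $W$ is a normal measure there, and the ultrapower of $V$ by $W$ contains $V_{\kappa+1}$ and is closed under $\kappa$-sequences.
\end{proof}

Now let $j:V\to M$ be any well-founded ultrapower with critical point $\kappa$ by a system of ultrafilters in a generic extension $V[H]$. By Kunen's analysis of $L[U]$ (\cite{Ku70}; see \cite[Sections 20--21]{Ka}), $L[j(U)]=M_\theta$ and $j(U)=i_{0\theta}(U)$ for some $\theta\ge1$. The maps $j$ and $i=i_{0\theta}$ fix the ordinals below $\kappa$ and a common proper class $\Gamma$ of ordinals. The hull of $\kappa\cup\Gamma\cup\{U\}$ is all of $L[U]$, since $0^\dagger$ does not exist in $V[H]$. Therefore
\[
j\res V_0=i\qquad\text{and}\qquad M=M_\theta[G^*],
\]
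where $G^*=j(G)$ is generic for $i(\QQ)$ and contains $i[G]$.

For $\xi<\theta$, the tree added by $G^*$ at $\kappa_\xi$ is $T^\xi=\bigcup_{q\in G}i_{0\xi}(T^q)$, by continuity at $\mu$. Let $c^\xi$ be the thread added by $G^*$ through $T^\xi$. We call $c=c^0$, a thread through $T$, the \emph{thread of $j$}. Let $g_\xi\subseteq i_{0\xi}(\PP)$ be the set of conditions in $G^*_{\le\kappa_\xi}$ with no mark at $\kappa_\xi$. We call $j$ \emph{tame} if $\cof(\mu)>\omega$ in $V[H]$.

\begin{lemma}\label{lem:tame}
Suppose $j$ is tame.
\begin{enumerate}
\item For every $\eta$, the thread $c$ meets $O_\eta$, and all its sufficiently large levels are in $S_\eta$.
\item $c^\xi$ is the downward closure of $i_{0\xi}[c]$.
\item $G^*$ is generated by the conditions $q[v,s]$ with $q\in G$ and $v\in c$. Each $g_\xi$ is $M_\xi$-generic.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The common limit points of $E_\eta$ and of the levels of $c$ form a club in $V[H]$. At such a point $\alpha$, the thread has a node with predecessors. By (a) this node is $(\alpha,0)$, and by (b) it lies in $O_\eta$. Also by (a), the levels of $c$ between some $f(\alpha)<\alpha$ and $\alpha$ are in $S_\eta$. Since $\cof(\mu)>\omega$, the regressive function $f$ is bounded on an unbounded set.

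(2) The set $\bigcup_{q\in G}i_{0\xi}(E^q_0)$ is a club in $i_{0\xi}(\mu)$, and at its limit points $\alpha$ the node $(\alpha,1)$ has no predecessors in $T^\xi$. As $i_{0\xi}(\mu)$ has uncountable cofinality, any two threads through $T^\xi$ share unboundedly many nodes $(\alpha,0)$, so they are equal. The downward closure of $i_{0\xi}[c]$ is a thread.

(3) Call the displayed conditions \emph{simple}. By (2) they belong to $G^*$. We prove the following by induction on $\zeta\le\theta$.
\begin{quote}
$(*)_\zeta$\quad Every dense open $D\subseteq i(\QQ)$ in the range of $i_{\zeta\theta}$ contains a simple condition $q[v,s]$ with $s\subseteq\zeta$.
\end{quote}
The zero and limit cases are clear. Assume $(*)_\xi$ with $\xi<\theta$. If $s\subseteq\xi$, the $\PP$-part of $q[v,s]$ is the image under $i_{\xi\theta}$ of $q[v,s]_{\le\kappa_\xi}$. So every dense open subset of $i_{0\xi}(\PP)$ in $M_\xi$ contains such a restriction of a simple condition. It follows that $g_\xi$ is $M_\xi$-generic and is generated by these restrictions.

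Now let $D=i(F)(a)$, where $a$ is a finite set of critical points with maximum $\kappa_\xi$ and the values of $F$ are dense open. Apply Lemma \ref{lem:red} with $\DDD_\nu=\{F(b)\cap\QQ^+:\max b=\nu\}$. We get $q\in G$ and $u\in G^*_{\le\kappa_\xi}$ with $u\cat i(q)_{>\kappa_\xi}\in D$. By (2) and the previous paragraph there are $r\le q$ in $G$, $v\in c$ and $s\subseteq\xi+1$ with $r[v,s]_{\le\kappa_\xi}\le u$. Then $r[v,s]\in D$, which proves $(*)_{\xi+1}$.

Finally, apply $(*)_\theta$ to the set of conditions below or incompatible with a given element of $G^*$.
\end{proof}

Let $\varphi$ be a sentence of the forcing language of $i(\QQ)$ over $M_\theta$. Say that a node $v\in T$ \emph{forces} $\varphi$ if $q[v,s]\Vdash\varphi$ for some $q\in G$ and some $s$. This relation is defined in $V$ from $\theta$, and it persists upwards in $T$. By Lemma \ref{lem:tame}(3), if $j$ is tame then $\varphi$ holds in $M$ iff some node of the thread of $j$ forces $\varphi$.

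\subsection{Sets of the ground model in the ultrapower}

A system of filters can use elements of $V\cap M$ as parameters, and the name that denotes such a set could vary with the thread. We show that locally it does not.

Let $\tau\in M_\theta$ be an $i(\QQ)$-name for a set of ordinals. A node $v$ \emph{secures} $\tau$ if there are no ordinal $\epsilon$ and nodes $v_0,v_1\succeq v$ such that $v_0$ forces $\epsilon\in\tau$ and $v_1$ forces $\epsilon\notin\tau$. In that case all tame embeddings with the same $\theta$ whose threads contain $v$ give $\tau$ the same value.

\begin{lemma}\label{lem:secure}
If $j$ is tame and $x=\tau^{G^*}$ belongs to $V$, then some node of $c$ secures $\tau$.
\end{lemma}
\begin{proof}
Let $\dot x$ be a $\QQ$-name for $x$. Say that $v$ \emph{refutes} if it forces $\epsilon\in\tau$ for some $\epsilon\notin x$, or forces $\epsilon\notin\tau$ for some $\epsilon\in x$. No node of $c$ refutes. Let $\dot O$ name the upward closed set of nodes that refute or secure $\tau$. By Lemma \ref{lem:tame}(1), it suffices to show that $\dot O$ is admissible.

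Work in $V_0$. Write $\tau=i(F)(a)$, where $a$ is a finite set of critical points and the values of $F$ are $\QQ$-names. Let $\nu<\kappa$, let $b\in\dom(F)$ with $b\subseteq\nu+1$, and let $u_0,u_1\in\PP_{\le\nu}$. Say that $r\in\QQ$ \emph{splits} $(\nu,b,u_0,u_1)$ if for some $\epsilon$
\[
u_0\cat r_{>\nu}\Vdash\epsilon\in F(b)\qquad\text{and}\qquad u_1\cat r_{>\nu}\Vdash\epsilon\notin F(b).
\]
The conditions that split this tuple, or have no extension that does, form a dense open set. Membership in this set depends only on $r_{>\nu}$. By Lemma \ref{lem:red}, densely many $q\in\QQ^+$ belong to all these sets. Fix such a $q$.

If $q$ forces that $\tp(q)$ secures $\tau$, we are done. Otherwise there are $r\le q$, nodes $v_0,v_1\succeq\tp(q)$ of $T^r$, a nonempty finite $s$ and an ordinal $\epsilon$ such that
\[
r[v_0,s]\Vdash\epsilon\in\tau\qquad\text{and}\qquad r[v_1,s]\Vdash\epsilon\notin\tau .
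\]
Let $\nu=\kappa_{\max s}$. By enlarging $s$ we may assume $a\subseteq\nu+1$. Put $u_k=r[v_k,s]_{\le\nu}$. In $M_\theta$ the condition $i(r)$ splits $(\nu,a,u_0,u_1)$. By the choice of $q$, so does $i(q)$, with some witness $\epsilon'$.

Let $r'$ be the filling of $q$ by $p^r$. Then $r'[v_k,s]\le u_k\cat i(q)_{>\nu}$ for $k<2$. So $r'$ forces that $v_0$ and $v_1$ decide $\epsilon'\in\tau$ in opposite ways. Extend $r'$ to decide whether $\epsilon'\in\dot x$. The extension forces, for a fixed $k$, that $v_k$ refutes. Because of the filling, Lemma \ref{lem:jump} applies to $v_k$. It gives a $\le^+$-extension of $q$ that forces its top into $\dot O$.
\end{proof}

For finite $\theta$ we can pass from sets of ordinals to arbitrary sets.

\begin{lemma}\label{lem:finite}
Suppose $j$ is tame and $\theta=n$ is finite. Then every $x\in V\cap M$ has a name in $M_n$ whose value is $x$ for all tame embeddings with $\theta=n$.
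\end{lemma}
\begin{proof}
Let $\QQ^-$ consist of the conditions in $i(\QQ)$ with no marks at $\kappa_0,\dots,\kappa_{n-1}$. Then $i(\QQ)$ is equivalent to $\QQ^-$ followed by $\prod_{\xi<n}T^\xi$. Let $G^-=G^*\cap\QQ^-$ and $N=M_n[G^-]$. By Lemma \ref{lem:tame}(3), $G^-$ is generated by $i[G]$. So $G^-$ does not depend on $j$, and $N\subseteq V\cap M$. It suffices to show that $V\cap M\subseteq N$. An $\in$-minimal counterexample would be a subset of $N$, and a well-order from $N$ would code it by a set of ordinals. So we may assume that $x=\tau^{G^*}$ is a set of ordinals.

\medskip\noindent\emph{Claim.} Let $\xi<n$, and let $\DDD\in N$ be a family of dense open subsets of $T^\xi\times T^\xi$ of size less than $\kappa_\xi$ in $N$. Then there is a dense $D_0\subseteq T\times T$ in $V$ with $i_{0\xi}[D_0]\subseteq\bigcap\DDD$.

\medskip
An enumeration of $\DDD$ in $N$ is coded by a subset of $i_{0\xi}(\mu)$, so it lies in $M_n[G^*_{\le\kappa_\xi}]$ by Corollary \ref{cor:dist}(2). The filters $G^*_{\le\kappa_\xi}$ and $G^-_{>\kappa_\xi}$ are mutually generic. Hence the enumeration lies in $M_n[G^-_{\le\kappa_\xi}]\subseteq M_\xi[g_\xi]$. By Lemma \ref{lem:tame}(3), $i_{0\xi}$ lifts to $j_\xi:V_0[g]\to M_\xi[g_\xi]$. By Corollary \ref{cor:dist}(3) and elementarity, $\bigcap\DDD$ is dense open. Write it as $j_\xi(F)(\kappa_0,\dots,\kappa_{\xi-1})$, where $F\in V_0[g]$ is defined on $[\kappa]^\xi$ and its values are dense open in $T\times T$. Then $D_0=\bigcap\ran(F)$ is dense by Corollary \ref{cor:dist}(3), which proves the claim.

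\medskip
By Lemma \ref{lem:secure}, choose $v\in c$ securing $\tau$. Let $(c',c'')$ be $V$-generic for $T\times T$ and pass through $(v,v)$. The poset $\prod_{\zeta<\xi}(T^\zeta\times T^\zeta)$ has size less than $\kappa_\xi$ in $N$. So every dense open subset of $T^\xi\times T^\xi$ in an extension of $N$ by this poset contains an intersection as in the claim. By induction on $\xi$, the $2n$ branches generated by the sets $i_{0\xi}[c']$ and $i_{0\xi}[c'']$ are therefore mutually generic over $N$.

Together with $G^-$, the $n$ branches coming from $c'$ form the generic filter generated by the $q[w,n]$ with $q\in G$ and $w\in c'$. Since $v$ secures $\tau$, this filter evaluates $\tau$ as $x$. The same holds for $c''$. Thus $x$ lies in two mutually generic extensions of $N$, and $x\in N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Part (1) is Proposition \ref{prop:measurable} together with Corollary \ref{cor:dist}(1). The other parts rest on the following.

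\begin{proposition}\label{prop:nottame}
Let $\SS\in V$ be a $\CCC$-system of filters, and let $A$ be a condition forcing that the ultrapower is well-founded with critical point $\kappa$ and deciding $\theta$. Suppose that $\theta$ is finite, or $\bigcup\CCC\subseteq\ON$, or $\SS$ is an ideal tower. Then $A$ forces $\cof(\mu)=\omega$.
\end{proposition}
\begin{proof}
Otherwise we may assume that $A$ forces $j$ to be tame. For $v\in T$ let $A_v=A\wedge\Qp{v\in\dot c}$, computed in the boolean completion. We claim that the nonzero $A_v$ are dense below $A$.

Let $B\le A$ with $B\subseteq O_b$, where $b\ne\emptyset$, and let $H$ be a generic filter containing $B$. Since $j(\mu)=\sup j[\mu]$ is regular in $M$, we have $j[\mu]\notin M$. By (F1), every element of $\CCC$ therefore has size at most $\kappa$. Fix a surjection $h:\kappa\to b$ in $V$. Then
\[
(j\res b)^{-1}=\{(j(h)(\alpha),h(\alpha)):\alpha<\kappa\},
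\]
and in particular $h\in V\cap M$.

There are a name $\tau\in M_\theta$ and a node $v\in c$ such that every tame embedding with the same $\theta$ whose thread contains $v$ evaluates $\tau$ as $h$. If $\theta$ is finite, this is Lemma \ref{lem:finite}. If $\bigcup\CCC\subseteq\ON$, it follows from Lemma \ref{lem:secure} by coding $h$ as a set of ordinals. If $\SS$ is a tower, then $b\subseteq V_\kappa$ and $h=j(h)\res\kappa$.

The sets $j(h)$ and $j(B)$ are named by $i(\dot h)$ and $i(\dot B)$, for $\QQ$-names $\dot h$ and $\dot B$. So the true statement $(j\res b)^{-1}\in j(B)$ is expressed by a sentence about $\tau$, $i(\dot h)$ and $i(\dot B)$. Some $w\succeq v$ in $c$ forces this sentence. By (F1), every generic filter containing $A_w$ contains $B$. Thus $0\ne A_w\le B$, which proves the claim.

For each $v$ with $A_v\ne0$, the set $X_v=\{|w|:A_v\wedge A_w\ne0\}$ is unbounded in $\mu$. By Lemma \ref{lem:small} there is $\eta$ such that every $X_v\setminus S_\eta$ is unbounded. By Lemma \ref{lem:tame}(1) and the claim, some nonzero $A_v$ forces that all levels of $\dot c$ above a fixed $\gamma<\mu$ are in $S_\eta$. Then $X_v\setminus S_\eta$ is bounded, a contradiction.
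\end{proof}

For part (2), suppose that $M$ is closed under $\omega$-sequences in $V[H]$. Then it is well-founded. Since $j(\mu)=\sup j[\mu]$ is regular in $M$, we get $\cof(\mu)>\omega$ in $V[H]$. By Corollary \ref{cor:dist}(2), $M$ and $M_\theta$ have the same $\omega$-sequences of ordinals. If $\theta$ were infinite, then $\ap{\kappa_n:n<\omega}$ would belong to $M_\theta$, where $\kappa_\omega$ is regular. So $\theta$ is finite, contradicting Proposition \ref{prop:nottame}.

For part (3), Proposition \ref{prop:nottame} gives $\cof(\mu)=\omega$ in $V[H]$. The model $V[H]$ is a set-generic extension of $L[U]$, so the covering theorem of Dodd and Jensen \cite{DJ} applies. It says that every set of ordinals $x\in V[H]$ is contained in a set of size at most $|x|+\aleph_1$ lying in $L[U]$ or in a Prikry extension of $L[U]$. As $\mu$ is regular in these models, $|\mu|\le\aleph_1$ in $V[H]$. If $j$ were $(\omega+2)$-strong, then $V_{\omega+2}^{V[H]}=V_{\omega+2}^M=V_{\omega+2}$. In that case $\omega_1$ and $\omega_2$ would be preserved, a contradiction. \qed

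\section{Conclusions and open problems}\label{sec:open}

The answer to the question of Audrito and Steila depends on the property. It is positive in $\ZFC$ for the properties of Corollary \ref{cor:gdelta}. For ${<}\gamma$-closure it is consistently negative, simultaneously for all $\gamma$ with $\omega_1\le\gamma\le\kappa^+$. For $\gamma$-strongness it is positive given a proper class of measurable cardinals, and consistently negative for extenders and towers when $\omega+2\le\gamma\le\kappa+1$.

Our result on strongness falls short of the one on closure in two ways. Lemma \ref{lem:finite} does not cover infinite iterations, and the covering argument does not produce a new real.

\begin{question}
Does Theorem \ref{thm:main}(3) hold for arbitrary systems of filters?
\end{question}

\begin{question}
Is every generically $(\omega+1)$-strong cardinal ideally $(\omega+1)$-strong?
\end{question}

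The coding in Theorem \ref{thm:meas} uses an infinite iteration, so it does not preserve closure.

\begin{question}
Assume there is a proper class of measurable cardinals. Is every generically ${<}\gamma$-closed cardinal ideally ${<}\gamma$-closed?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS} G. Audrito and S. Steila, \emph{Generic large cardinals and systems of filters}, J. Symb. Log. \textbf{82} (2017); arXiv:1511.05326.

\bibitem{Cl} B. Claverie, \emph{Ideals, ideal extenders and forcing axioms}, Ph.D. thesis, Universit\"at M\"unster, 2010.

\bibitem{CC} B. Cody and S. Cox, \emph{Indestructibility of generically strong cardinals}, Fund. Math. \textbf{232} (2016), 131--149; numbering as in arXiv:1403.6398.

\bibitem{Cox} S. Cox, \emph{On the universality of the nonstationary ideal}, Math. Log. Q. \textbf{64} (2018); arXiv:1704.05791.

\bibitem{DJ} A. Dodd and R. Jensen, \emph{The covering lemma for $L[U]$}, Ann. Math. Logic \textbf{22} (1982), 127--135.

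\bibitem{FG} A. Ferber and M. Gitik, \emph{On almost precipitous ideals}, Arch. Math. Logic \textbf{49} (2010), 301--328.

\bibitem{Fo} M. Foreman, \emph{Ideals and generic elementary embeddings}, Handbook of Set Theory, Springer, 2010.

\bibitem{FK} M. Foreman and P. Komj\'ath, \emph{The club guessing ideal: commentary on a theorem of Gitik and Shelah}, J. Math. Log. \textbf{5} (2005), 99--147.

\bibitem{FMZ} M. Foreman, M. Magidor and M. Zeman, \emph{Games with filters I}, J. Math. Log., doi:10.1142/S021906132450003X; arXiv:2009.04074.

\bibitem{FM} S.-D. Friedman and M. Magidor, \emph{The number of normal measures}, J. Symb. Log. \textbf{74} (2009), 1069--1080.

\bibitem{Ka} A. Kanamori, \emph{The higher infinite}, second ed., Springer, 2003.

\bibitem{Ku70} K. Kunen, \emph{Some applications of iterated ultrapowers in set theory}, Ann. Math. Logic \textbf{1} (1970), 179--227.

\bibitem{Ku78} K. Kunen, \emph{Saturated ideals}, J. Symb. Log. \textbf{43} (1978), 65--76.

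\bibitem{La} P. Larson, \emph{The stationary tower}, University Lecture Series 32, Amer. Math. Soc., 2004.

\bibitem{SV} E. Schimmerling and B. Veli\v{c}kovi\'c, \emph{Collapsing functions}, Math. Log. Q. \textbf{50} (2004), 3--8.

\bibitem{Wo} W. H. Woodin, \emph{The axiom of determinacy, forcing axioms, and the nonstationary ideal}, de Gruyter, 1999.

\end{thebibliography}

\end{document}
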